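# Timed Reachability in Nearly Linear Time for Markov Chains and for Markov Automata with Few Decisions

Claude

*Autonomous unpublished manuscript*

**Abstract.** The standard algorithms for timed reachability in a Markov automaton (MA) sweep over all $m$ transitions at least $\lambda b$ times, where $\lambda$ is the largest rate and $b$ the time bound. This paper shows that only the nondeterministic decisions need to be paid for. For every continuous-time Markov chain, we approximate the timed reachability probabilities of all states, for all deadlines up to $b$, in time $\tilde O(m/\varepsilon^4)$. The error $\varepsilon$ is relative. The dependence on $\lambda b$ and on the smallest probability of interest is polylogarithmic. For an MA that takes at most $D$ decisions in expectation, optimal probabilities are obtained in time $\tilde O(mD^5/\varepsilon^4)$. The basis is a randomised reduction that deletes a constant fraction of the transitions of a chain while preserving its value in every state at every time.

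## 1 Introduction

Markov automata [11] combine exponential delays, probabilistic branching and nondeterminism. Guck, Hatefi, Hermanns, Katoen and Timmer [13] gave algorithms for three objectives on them: expected time, long-run average and timed reachability. The first two reduce to untimed problems of about the size of the model. The third is solved by digitisation, which needs about $(\lambda b)^2/\varepsilon$ sweeps over the model for additive error $\varepsilon$.

Later methods for continuous-time decision processes need fewer sweeps [5,12], but still at least $\lambda b$ in the worst case. The same holds for uniformisation of continuous-time Markov chains (CTMCs) [4]. Repeated squaring avoids this factor, but works with dense matrices.

Consider, for example, a system that serves $10^6$ jobs per hour and fails once in $10^3$ hours. After each failure a repair strategy is chosen. For a mission of $10^3$ hours, $\lambda b$ is about $10^9$, although only about one decision is taken. The probabilities of interest in such models are often tiny, so that plain simulation and coarse additive guarantees are of little use.

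For untimed questions about Markov chains this obstacle has been removed. Expected hitting times and stationary distributions can be computed in nearly linear time [8,10]. For timed questions, three partial results are relevant.

- The matrix exponential can be applied in nearly linear time in the symmetric case [17].
- Replacing a deadline by an Erlang clock gives a small number of untimed problems, but blurs the deadline. A recent use of this device is [3].
- Ahmadinejad et al. [1] sparsify long walks of arbitrary chains in nearly linear time; see also [2]. This is the work closest to ours. Its guarantee is spectral, and yields cut probabilities for a walk that starts in the *stationary* distribution.

Model checking asks for the value of each individual state at the given deadline.

Our main result is the following (Theorem 6). Let $V(s,t)$ be the maximal or minimal probability of reaching the goal from $s$ within time $t$. We compute step functions $\hat V(s,\cdot)$ with
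$$|\hat V(s,t)-V(s,t)|\le\varepsilon V(s,t)+\zeta\qquad\text{for all states $s$ and all }t\le b$$
in time
$$mD^5\varepsilon^{-4}\cdot\operatorname{polylog}(m,\lambda b,D,1/\varepsilon,1/\zeta).$$
Here $D\ge1$ bounds the expected number of decisions up to time $b$. The number of nondeterministic states is unrestricted. For CTMCs we have $D=1$, and no assumption on reversibility, mixing or graph structure is made. To our knowledge, no nearly linear bound was known for general CTMCs, even with constant additive error. For Markov chains we also obtain transient and interval reachability probabilities of all states, with additive error.

The algorithm alternates squaring and sparsification, following [18] and [1]. Several other ingredients have precedents: sampling on expanders [20], preserving and repairing degrees [6,9,15], rounding monotone functions [14], and the harmonic sums in distance sketches [7]. The new parts are a notion of approximation relative to a value function, a potential showing that its error does not accumulate over time, and a sparsifier that achieves it.

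*Organisation of the paper.* Section 2 fixes notation. Section 3 develops the reduction. Section 4 applies it to discrete-time chains, and Section 5 to MA. Section 6 discusses what remains open. All proofs are in the appendices.

## 2 Preliminaries

*Markov automata.* We use closed MA as in [13]. A *Markovian* state $s$ has rates $\mathbf R(s,s')\ge0$ with sum $E(s)\le\lambda$. A *probabilistic* state has one or more actions $\alpha$, each leading in zero time to a distribution $\mu^s_\alpha$. As in [13], there is no cycle of probabilistic states. The states of the goal set $G$ are absorbing.

A *decision state* is a probabilistic state with at least two actions. A CTMC is an MA without probabilistic states. We write $n$ for the number of states, and $m$ for $n$ plus the number of non-zero rates and probabilities.

*Timed reachability.* Policies are measurable and may use the whole timed history. Fix $\mathrm{opt}\in\{\max,\min\}$, and let $V(s,t)$ be the optimal probability of reaching $G$ from $s$ within time $t$. The standard fixed point characterisation ([13, Lemma 1] and its counterpart for minima) gives $V=1$ on $G$, and elsewhere
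$$V(s,t)=\begin{cases}\int_0^te^{-E(s)u}\sum_{s'}\mathbf R(s,s')V(s',t-u)\,du&s\text{ Markovian},\\[2pt] \mathrm{opt}_\alpha\sum_{s'}\mu^s_\alpha(s')V(s',t)&s\text{ probabilistic}.\end{cases}\tag{1}$$

*Linear recursions.* Fix a horizon $N$. Let $A$ be a substochastic matrix and $\ell\ge1$ an integer. A *source* is a sequence $c=(c_t)_{0\le t<N}$ of non-negative vectors. We write $x=\mathrm{sol}(A,\ell,c)$ for the solution of
$$x_t=c_t+Ax_{t-\ell}\qquad(0\le t<N).$$
All sequences are zero at negative times. A vector $d>0$ is *excessive* for $A$ if $d^\top A\le d^\top$.

A *profile* is a positive non-decreasing function on $\{0,\dots,N-1\}$, stored as its list of jumps. Its *size* is its number of values.

*Cost model.* We count operations on exact reals, as in [8]. The parameter $L\ge2$ is such that all dimensions, horizons and inverse accuracies are at most $e^{O(L)}$. The notation $\tilde O$ hides a fixed power of $L$. Numbers in the range $e^{\pm O(L)}$ are called *moderate*.

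*Known results.* We use four facts.

- **(F1)** [8,10] Consider a Markov chain with $m$ transitions and restart probability $1-\theta$. With high probability, its personalised PageRank vector can be computed up to $\ell_2$-error $\zeta$ in time $m\operatorname{polylog}(m/(\zeta(1-\theta)))$.
- **(F2)** [19] Given a graph with $M$ edges and $\beta\in(0,1)$, one can partition the vertices into clusters in time $O(M\beta^{-1}\log^4M)$ so that, with high probability, the following holds. Only $O(\beta M\log^3M)$ edges join different clusters. Every subset $Z$ of a cluster $X$ has at least $\beta\min(\mathrm{vol}\,Z,\mathrm{vol}(X\setminus Z))$ edges to $X\setminus Z$. Volumes are degree sums in the whole graph.
- **(F3)** (Cheeger's inequality, see [16].) Suppose a graph has maximum degree at most $K$, and every cut has at least $a$ times as many edges as its smaller side has vertices. Then its second Laplacian eigenvalue is at least $a^2/(2K)$.
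- **(F4)** [21] For symmetric $k\times k$ matrices $X_i$ and independent uniform signs $\xi_i$,
$$\Pr\Big(\big\|\textstyle\sum\xi_iX_i\big\|>s\,\big\|\sum X_i^2\big\|^{1/2}\Big)\le2ke^{-s^2/2}.$$

## 3 Efficient reduction of Markov chains

Changing the entries of $A$ by factors $1\pm\gamma$ can change $\mathrm{sol}(A,1,c)$ by a factor exponential in $\gamma N$. We need a kind of change whose effect does not accumulate.

**Definition 1 (Approximation at a vector).** Let $W,\tilde W$ be non-negative matrices of the same shape, and let $f$ be a positive vector indexed by their columns. Then $\tilde W$ *$\gamma$-approximates $W$ at $f$* if both have the same row sums and the same column sums, and
$$|h^\top(\tilde W-W)f|\le\gamma\sum_{u,v}\tilde W(u,v)\Big[\big(\sqrt{h(u)f(v)}-y(u)\big)^2+\big(\sqrt{h(u)f(v)}-z(v)\big)^2\Big]\tag{2}$$
for all positive vectors $h$ and all real vectors $y,z$.

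**Theorem 1.** *Let $d$ be excessive for the substochastic matrix $A$, let $x=\mathrm{sol}(A,\ell,c)$ be positive, and let $0<\gamma\le1/48$. Suppose that $\mathrm{diag}(d)\tilde A$ $\gamma$-approximates $\mathrm{diag}(d)A$ at every $x_t$. Then $\tilde x=\mathrm{sol}(\tilde A,\ell,c)$ satisfies, for all $u$ and $t$,*
$$\Big|\ln\frac{\tilde x_t(u)}{x_t(u)}\Big|\le12\gamma\,\ln\frac{4N\,\|d\|_1\,x_{\max}^2}{d_{\min}\,x_{\min}^2}.$$

The horizon enters only through its logarithm. The proof follows the potential $\sum_ud(u)x_t(u)^2(\tilde x_t(u)/x_t(u))^q$ for large $|q|$, in the spirit of the $L^q$ estimates of Moser and Davies for heat equations. In each step, averaging lowers the potential by at least as much as the perturbation raises it.

*Thinning.* Condition (2) refers to the solution, which is what we want to compute. A rough estimate of it is enough.

**Definition 2 (Guide).** A *$\kappa$-guide* for positive vectors $(f_t)_{t<N}$ consists of one profile $g(v)$ per coordinate, of size $O(L)$ and with moderate values, such that $g_t(v)/\kappa\le f_t(v)\le\kappa g_t(v)$ for all $t$ and $v$.

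**Theorem 2.** *Let $\gamma\in(0,1)$ and $K=\lceil L^{a_0}/\gamma^2\rceil$, for a sufficiently large absolute constant $a_0$. Let $W\ge0$ have $n$ rows and columns in total. Suppose it has $M\ge BKn$ non-zero entries, any two of which have ratio less than $2^B$, where $B$ is an integer.*

*From $W$ and a $20$-guide for $(f_t)$, one can compute in time $\tilde O(M)$ a matrix $\tilde W$ such that, with probability at least $1-\gamma$:*

- *$\tilde W$ $\gamma$-approximates $W$ at every $f_t$;*
- *$\tilde W$ has at most $3M/4$ non-zero entries, each between $1/2$ and $3$ times the corresponding entry of $W$.*

The algorithm views $W$ as a bipartite graph between rows and columns.

1. Sort the edges into $B$ classes, within each of which the weights have ratio less than 2. Separately in each class, split every vertex into as few copies of degree at most $K$ as possible.
2. Repeatedly remove copies of degree less than $K/12$. Apply (F2) to what remains, with $\beta=\Theta(1/\log^3M)$, so that at most $M/8$ edges join different clusters. Clusters containing an edge are called *pieces*. Edges outside the pieces keep their weights.
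3. For each row $u$ of a piece, let $G_t(u)$ be the sum of $g_t(v)$ over its neighbours in the piece, and put
$$\rho(u,v)=\sum_{t}\frac{g_t(v)-g_{t-1}(v)}{G_t(u)}.$$
 Protect the $\lfloor K/24\rfloor$ edges of this row with the largest $\rho$, or all of them if there are fewer. The other edges are *light*.
4. Give each light edge an independent uniform sign $\xi$, and put $\xi=0$ on the other edges. If fewer than half of the signs are negative, flip them all. Multiply each weight by $1+\xi$.
5. In each piece, restore the row and column sums by a small flow on the surviving edges.

Step 3 keeps every edge that carries a large share of the value of its row at some time. Because the guide is monotone, there are few such edges. This is what makes relative error possible.

*Squaring.* The matrix $A^2$ may be dense. We therefore write the second factor as a product of matrices with at most two entries per row, and thin after each multiplication.

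**Theorem 3.** *Let $A$ be a substochastic $n\times n$ matrix with at most $M$ non-zero entries, where $M\ge n$, and let $0<\eta\le1/5$. Suppose we are given an excessive vector $d$ with moderate entries and an $8$-guide for $x=\mathrm{sol}(A^2,\ell,c)$.*

*In time $\tilde O(M/\eta^2)$ one can compute, with probability at least $1-\eta$, a substochastic matrix $\tilde A$ with $\tilde O(n/\eta^2)$ non-zero entries for which $d$ is excessive and*
$$e^{-\eta}x\le\mathrm{sol}(\tilde A,\ell,c)\le e^{\eta}x.$$

## 4 Step-bounded objectives

Step-bounded reachability probabilities and accumulated non-negative rewards of a Markov chain solve recursions with non-decreasing sources. Adding a small $p>0$ to such a source makes it positive and changes the solution by at most $Np$.

**Theorem 4.** *Let $A$ be substochastic, with dimension and number of non-zero entries at most $m$. Let the source $c$ consist of profiles with values in $[p,1/p]$ and total size $|c|$. Let $\varepsilon,\zeta\in(0,1/10]$ and $L=\ln(mN/(\varepsilon\zeta p))$.*

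*In time $\tilde O(|c|+m/\varepsilon^4)$ one can compute profiles $\hat x(v)$ of size $\tilde O(1/\varepsilon)$ such that, with probability at least $1-\zeta$,*
$$e^{-\varepsilon}\,\mathrm{sol}(A,1,c)\le\hat x\le e^{\varepsilon}\,\mathrm{sol}(A,1,c).$$

Given a guide, we double the lag $\ell$ with Theorem 3 until it reaches $N$. The solution then equals the source. To obtain guides, we replace $A$ by $\theta A$ and raise $\theta$ from almost 0 to almost 1 in $O(L^2)$ stages. The result of each stage guides the next.

Transient probabilities are not monotone in time. After adding 1 to them, however, the constant function is a guide.

**Theorem 5.** *Let $P$ be stochastic with $m$ non-zero entries, let $f\in[0,1]^n$, $N\ge1$ and $\varepsilon,\zeta\in(0,1/10]$, and put $L=\ln(mN/(\varepsilon\zeta))$. With probability at least $1-\zeta$, all entries of $P^Nf$ can be computed up to additive error $\varepsilon$ in time $\tilde O(m/\varepsilon^4)$.*

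*The same holds for $e^{bQ}f$, where $Q$ is the generator of a CTMC of size $m$, with $N$ replaced by $1+\lambda b$ in $L$.*

## 5 Timed reachability objectives

**Definition 3 (Decision bound).** A number $D\ge1$ is a *decision bound* for time $b$ if, from every state and under every policy, the expected number of visits to decision states during $[0,b]$ is at most $D$.

Such a bound can often be read off the model. Suppose that at most $j$ decisions can follow each other in zero time. Suppose also that, in each Markovian state, the transitions that can lead to a decision without further delay have total rate at most $\nu$. Then $j(1+\nu b)$ is a decision bound, whatever the other rates are.

**Theorem 6.** *Consider an MA of size $m$, a time bound $b$, a decision bound $D$, and $\varepsilon,\zeta\in(0,1/10]$. Put $L=\ln\big(mD(1+\lambda b)/(\varepsilon\zeta)\big)$. In time $\tilde O(mD^5/\varepsilon^4)$ one can compute step functions $\hat V(s,\cdot)$ such that, with probability at least $1-\zeta$,*
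$$|\hat V(s,t)-V(s,t)|\le\varepsilon V(s,t)+\zeta\qquad\text{for all $s$ and all }t\in[0,b].$$
*For CTMCs, and for all MA without decision states, the time is $\tilde O(m/\varepsilon^4)$.*

We digitise time, as in [13]. The digitisation constant can now be tiny, since only its logarithm affects the cost. The iteration runs over the number of decisions rather than over time steps, and each round is one application of Theorem 4.

*Intervals.* In a CTMC, the probabilities of occupying $G$ at some moment of $[a,b]$ form the vector $e^{aQ}V(\cdot,b-a)$. Here $Q$ is the generator before $G$ is made absorbing [4]. Theorems 5 and 6 thus give these probabilities for all states, with additive error $\varepsilon$, in time $\tilde O(m/\varepsilon^4)$.

## 6 Conclusion

For fixed accuracy, timed reachability in Markov chains takes nearly linear time, as expected time and long-run average already did. This includes stiff chains and rare events. For MA, the polynomial dependence on $\lambda b$ can be replaced by one on the number of decisions.

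The bound gives no improvement when $D$ is comparable to $\lambda b$. Removing $D$ altogether would give a nearly linear time approximation of discounted Markov decision processes with polylogarithmic dependence on the horizon, which we leave open. The dependence on $1/\varepsilon$ is polynomial, so the high-precision question of [1] also remains open. We have not optimised the exponents, analysed rounding errors, or implemented the algorithm.

## A Proof of Theorem 1

The matrices $A$ and $\tilde A$ have the same row sums. Hence $\tilde x$ is positive, by induction on $t$. Equality of the column sums gives $d^\top\tilde A=d^\top A\le d^\top$.

Let $q=\pm1/(12\gamma)$, so that $|q|\ge4$. Define, coordinatewise,
$$r_t=\tilde x_t/x_t,\qquad\psi_t=x_t^2\,r_t^{\,q},$$
and put $\Phi_t=d^\top\psi_t$. We show that
$$\Phi_t\le\Phi_{t-\ell}+4\|d\|_1x_{\max}^2\qquad(t\ge\ell).\tag{3}$$

Fix $t\ge\ell$. Unprimed symbols refer to time $t$, and primed symbols to time $t-\ell$. Put $h=xr^q$ and $k=xr^{q-1}$, and define
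$$\Gamma(u,v)=\psi'(v)+\psi(u)-q\,k(u)\tilde x'(v)+(q-2)\,h(u)x'(v).$$
This is the Bregman divergence of the function $(\tilde x,x)\mapsto\tilde x^qx^{2-q}$.

**(i) $\Gamma$ dominates the bracket in (2).** Let $a=x'(v)/x(u)$, $s=r'(v)/r(u)$ and $\sigma=s^{q/4}$. Then
$$\begin{aligned}\Gamma(u,v)/\psi(u)&=a^2s^q+1-qas+(q-2)a\\&=(a\sigma^2-1)^2+2a(\sigma-1)^2+4a\big[s^{q/4}-1-\tfrac q4(s-1)\big].\end{aligned}$$
The last bracket is non-negative because $s\mapsto s^{q/4}$ is convex. With $X=|a\sigma^2-1|$ and $Y=\sqrt a\,|\sigma-1|$, we therefore have $\Gamma(u,v)/\psi(u)\ge X^2+2Y^2$. Moreover,
$$|\sqrt a-1|\le|\sqrt a\,\sigma-1|+Y\le X+Y,\qquad|\sqrt a-a\sigma^2|\le2X+Y,$$
and $(X+Y)^2+(2X+Y)^2\le6(X^2+2Y^2)$. Since $h(u)x'(v)=a\,\psi(u)$ and $\psi'(v)=(a\sigma^2)^2\psi(u)$, this gives
$$\Big(\sqrt{h(u)x'(v)}-\sqrt{\psi(u)}\Big)^2+\Big(\sqrt{h(u)x'(v)}-\sqrt{\psi'(v)}\Big)^2\le6\,\Gamma(u,v).$$

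Put $\Delta=(\tilde A-A)x'$. Apply (2) with $f=x'$, $y=\sqrt\psi$ and $z=\sqrt{\psi'}$. As $6\gamma|q-2|\le1$, we obtain
$$(q-2)\sum_ud(u)h(u)\Delta(u)\le\sum_{u,v}d(u)\tilde A(u,v)\Gamma(u,v).\tag{4}$$

**(ii) One step of the recursion.** We have $\tilde A\tilde x'=\tilde x-c$, $\tilde Ax'=x-c+\Delta$ and $k\tilde x=hx=\psi$. The row sums of $\tilde A$ are at most 1. Thus
$$\sum_v\tilde A(u,v)\Gamma(u,v)\le\Big[\tilde A\psi'-\psi+cx\big(qr^{q-1}-(q-2)r^q\big)+(q-2)h\Delta\Big](u).$$
For either sign of $q$, the function $qr^{q-1}-(q-2)r^q$ on $r>0$ is maximal at $r=(q-1)/(q-2)$. Its value there is $((q-1)/(q-2))^{q-1}\le4$. Since $0\le c\le x$, the third term is at most $4x_{\max}^2$. Multiplying by $d(u)$, summing over $u$ and using (4) proves (3).

**(iii) Conclusion.** For $t<\ell$ we have $r_t=1$. Hence $\Phi_t\le4N\|d\|_1x_{\max}^2$ for all $t$. Also $d_{\min}x_{\min}^2r_t(u)^q\le\Phi_t$. The two signs of $q$ give the two bounds on $\ln r_t(u)$. ∎

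## B Proof of Theorem 2

Write $X\lesssim Y$ if $X\le L^{O(1)}Y$ with an exponent independent of $a_0$. For large $a_0$, each quantity below that is $\lesssim K^{-1/2}$ is at most $\gamma/2$.

**(i) Counting edges.** Step 1 creates at most $2M/K+Bn\le3M/K$ copies. Step 2 sets aside at most $M/4+M/8$ edges, and step 3 protects at most $M/8$. At least $M/2$ edges are therefore light, and step 4 deletes at least $M/4$.

The graph given to (F2) has at least $K/12$ vertices, so that call fails with probability at most $\gamma/2$. Steps 1–4 take time $\tilde O(M)$.

It suffices to restore the sums and prove (2) within each piece. Indeed, vectors on the original vertices lift to the copies, and the inequalities of the pieces add up. An unchanged edge contributes zero to the left side of (2) and a non-negative amount to the right side.

Fix a piece and scale its weights $w$ to lie in $[1,2)$. Every cut of the piece has at least $\beta K/12$ edges per vertex of its smaller side. In particular, all degrees lie in $[\beta K/12,K]$, so
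$$\#\text{rows}\lesssim\#\text{columns}.$$
By (F3), the unweighted Laplacian $\mathcal L=\sum_e\mathcal L_e$ of the piece has second eigenvalue $\gtrsim K$.

**(ii) Light edges.** Since $G_t(u)$ is non-decreasing in $t$, we have $g_t(v)\le\rho(u,v)G_t(u)$ for all $t$. Furthermore,
$$\sum_v\rho(u,v)=\sum_t\frac{G_t(u)-G_{t-1}(u)}{G_t(u)}\le1+\ln\frac{G_{N-1}(u)}{G_0(u)}=O(L).$$
Light edges thus have $\rho=O(L/K)$.

Let $f$ be any of the $f_t$, and let $F(u)$ be the sum of $f$ over the neighbours of $u$ in the piece. By the guide property there is a number $\Lambda=O(L)$, at least 1 and independent of $t$, such that
$$f(v)\le\Lambda F(u)/K\qquad\text{for every light edge }(u,v).\tag{5}$$
Condition (2) is invariant under scaling $f$. We scale so that 1 is a median of $f$ over the columns of the piece. Put $H=32e\Lambda$ and $f^\circ=\min(f,H)$. None of this depends on the signs.

**(iii) Random events.** Apply (F4) with a union bound over all pieces, vertices and times. With probability at least $1-\gamma/2$, we have
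$$\Big|\sum_v\xi(u,v)w(u,v)\,a(v)\Big|\lesssim\Big(\sum_{v:(u,v)\text{ light}}a(v)^2\Big)^{1/2}\quad\text{for all rows $u$ and }a\in\{1,f,f^\circ-1\},\tag{6}$$
together with
$$\Big|\sum_u\xi(u,v)w(u,v)\Big|\lesssim\sqrt K\ \text{ for all columns }v,\qquad\Big\|\sum_e\xi_e\mathcal L_e\Big\|\lesssim\sqrt K.$$
The last bound uses $\|\sum_e\mathcal L_e^2\|\le4K$. These events are invariant under flipping all signs. We assume them from now on.

Let $E'$ be the set of surviving edges and $\mathcal L'$ its unweighted Laplacian. Then $2\mathcal L'\succeq\mathcal L+\sum_e\xi_e\mathcal L_e$. Hence every function $\chi$ on the vertices of the piece satisfies
$$K\min_{a\in\mathbb R}\sum_{i}(\chi(i)-a)^2\lesssim\sum_{(u,v)\in E'}(\chi(u)-\chi(v))^2.\tag{7}$$

By (5) and (6), $|\sum_v\xi wf|\lesssim F(u)/\sqrt K$ in row $u$. Thus $\sum_v(1+\xi)wf\ge F(u)/2$, which gives
$$F(u)\le8\sum_{v:(u,v)\in E'}f(v).\tag{8}$$

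**(iv) Restoring the sums.** Put $\sigma(u)=-\sum_v\xi w$ on rows and $\sigma(v)=\sum_u\xi w$ on columns. Then $\sigma$ has sum zero and $\|\sigma\|_\infty\lesssim\sqrt K$. We need a flow $\nu$ on $E'$, oriented from rows to columns, with net outflow $\sigma$.

The matrix $T=I-\mathcal L'/(2K)$ is doubly stochastic and positive semidefinite. By (7), $\|T^j\sigma\|_1\le1/K$ for some $j\lesssim1$. Put $\pi=\frac1{2K}\sum_{i<j}T^i\sigma$. Then
$$\mathcal L'\pi=\sigma-T^j\sigma,\qquad\|\pi\|_\infty\lesssim K^{-1/2}.$$
Send $\pi(u)-\pi(v)$ along each edge $(u,v)\in E'$, and route the remainder $T^j\sigma$ along a spanning tree of $E'$. The resulting flow satisfies $|\nu|\lesssim K^{-1/2}$ and is computed in time $\tilde O(|E'|)$.

The weights $\tilde w=(1+\xi)w+\nu$ have the original row and column sums. On $E'$ they lie in $[w/2,3w]$.

**(v) Normalising (2).** Let $h>0$, $y$ and $z$ be arbitrary. Put $\varphi(u,v)=\sqrt{h(u)f(v)}$ and
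$$\mathcal E=\sum_{E'}\big[(\varphi-y(u))^2+(\varphi-z(v))^2\big].$$
Then $\sum_{E'}(y(u)-z(v))^2\le2\mathcal E$. By (7) there is a constant $a$ with $K\sum_u(y(u)-a)^2\lesssim\mathcal E$, and so $\sum_{E'}(\varphi-a)^2\lesssim\mathcal E$. This remains true when $a$ is replaced by the mean of $\varphi$ on $E'$, which is positive. After scaling $h$, $y$ and $z$, we may assume that this mean is 1.

Since $\tilde w\ge1/2$ on $E'$, it now suffices to prove
$$\Big|\sum(\tilde w-w)\varphi^2\Big|\lesssim\frac{\mathcal F}{\sqrt K},\qquad\text{where }\mathcal F=\sum_{E'}(\varphi-1)^2.\tag{9}$$

**(vi) Both $h$ and $f$ are mostly close to 1.** Let $\chi(u)$ be $\ln h(u)$ and let $\chi(v)$ be $-\ln f(v)$, both truncated to $[-1,1]$. On every edge,
$$|\chi(u)-\chi(v)|\le\min(2,|\ln\varphi^2|)\le4|\varphi-1|.$$
By (7), $K\sum_i(\chi(i)-a)^2\lesssim\mathcal F$ for some $a$. As 0 is a median of $\chi$ on the columns, $Ka^2\cdot\#\text{columns}\lesssim\mathcal F$. Together with the bound on the number of rows, this gives
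$$K\sum_i\chi(i)^2\lesssim\mathcal F.\tag{10}$$

Call a row $u$ *bad* if $|\ln h(u)|>1$ or $\sum_{v:(u,v)\in E'}\varphi^2>4K$. Call the other rows *good*. A row of the second kind contributes at least $K$ to $\mathcal F$. From (10), (8) and $\varphi^2\le2(\varphi-1)^2+2$ we obtain
$$K\cdot\#\text{bad rows}\lesssim\mathcal F,\qquad\sum_{u\text{ bad}}h(u)F(u)\lesssim\mathcal F.\tag{11}$$
Inequality (10) also gives
$$K\sum_{u\text{ good}}(h(u)-1)^2\lesssim\mathcal F,\qquad K\sum_v(f^\circ(v)-1)^2\lesssim\mathcal F,\qquad K\cdot\#\{v:f(v)>H\}\lesssim\mathcal F.\tag{12}$$
In a good row, (8) yields $F(u)\le32eK$. By (5), every light edge of such a row has $f(v)\le H$.

**(vii) Proof of (9).** Let $h^\circ=h$ on good rows and $h^\circ=1$ on bad rows. Put
$$R(u,v)=h(u)f(v)-h^\circ(u)-f^\circ(v)+1.$$
Since $\tilde w-w$ has zero row and column sums,
$$\sum(\tilde w-w)\varphi^2=\sum\xi wR+\sum\nu R.$$
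If $u$ is good and $f(v)\le H$, then $R=(h(u)-1)(f^\circ(v)-1)$. We bound three contributions.

*Good rows in $\sum\xi wR$.* All their light edges have this product form. By (6), Cauchy–Schwarz and (12), their contribution has absolute value
$$\lesssim\Big(\sum_{u\text{ good}}(h(u)-1)^2\Big)^{1/2}\Big(K\sum_v(f^\circ(v)-1)^2\Big)^{1/2}\lesssim\mathcal F/\sqrt K.$$

*Bad rows in $\sum\xi wR$.* Here $R=h(u)f(v)-(f^\circ(v)-1)-1$. By (5) and (6), row $u$ contributes $\lesssim h(u)F(u)/\sqrt K+\sqrt K$ in absolute value. By (11), the total is $\lesssim\mathcal F/\sqrt K$.

*The sum $\sum\nu R$.* Over the edges of $E'$ with $u$ good and $f(v)\le H$, the sum of $|R|$ is $\lesssim\mathcal F$ by (12). The number of other edges is $\lesssim\mathcal F$ by (11) and (12), and each has $|R|\lesssim(\varphi-1)^2+1$. Hence $\sum_{E'}|R|\lesssim\mathcal F$, and so $|\sum\nu R|\lesssim\mathcal F/\sqrt K$.

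This proves (9). ∎

## C Proof of Theorem 3

**Lemma 1.** *Let $S$ be a stochastic, possibly rectangular, matrix. If $\tilde W$ $\gamma$-approximates $W$ at $Sf$, then $\tilde WS$ $\gamma$-approximates $WS$ at $f$.*

*Proof.* The row and column sums agree, and the two instances of (2) have the same left side. Given $h,y,z$, put $\bar z(v)=(\sum_{v'}S(v,v')z(v')^2)^{1/2}$. The reverse triangle inequality in $L^2(S(v,\cdot))$ gives
$$\Big(\sqrt{h(u)(Sf)(v)}-\bar z(v)\Big)^2\le\sum_{v'}S(v,v')\Big(\sqrt{h(u)f(v')}-z(v')\Big)^2.$$
The same holds with $|y(u)|$ in place of $\bar z(v)$ and $y(u)$ in place of $z(v')$. Now apply the hypothesis with $h$, $|y|$ and $\bar z$. ∎

**(i) Removing tiny entries.** Delete all entries of $A$ below $\tau$, and call the result $A'$. The matrix $A^2-A'^2$ is non-negative, with row sums at most $2n\tau$. The solution therefore decreases by at most $2n\tau Nx_{\max}$. A moderate $\tau$ makes this at most $\eta x_{\min}/4$. The solution then changes by a factor of at most $e^{\eta/2}$.

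**(ii) Factorising.** Name the states by bit strings of length $k=O(L)$. For a string $\omega$ of length $i\le k$, let $a(v,\omega)$ be the sum of $A'(v,v')$ over all $v'$ with prefix $\omega$. Layer $i$ consists of the pairs $(v,\omega)$ with $a(v,\omega)>0$. It has at most $M$ elements.

For $1\le i\le k$, let $S_i$ move from $(v,\omega)$ in layer $i-1$ to each extension $(v,\omega')$ in layer $i$ with probability $a(v,\omega')/a(v,\omega)$. Let $S_{k+1}$ map $(v,v')$ to $v'$. Put $C_0(u,(v,\emptyset))=A'(u,v)\,a(v,\emptyset)$. Then
$$A'^2=C_0S_1\cdots S_{k+1},$$
and each $S_i$ is stochastic with at most two non-zero entries per row.

**(iii) The algorithm.** Start with $C=C_0$. For $i=1,\dots,k+1$, replace $C$ by $CS_i$ and put $S=S_{i+1}\cdots S_{k+1}$. Then apply Theorem 2 to $W=\mathrm{diag}(d)C$, updating $C$, for as long as its size condition holds.

In each call, the vectors are $f_t=Sx'_t$, where $x'=\mathrm{sol}(CS,\ell,c)$ is the current solution. They are never computed, and they are determined before the random choices of that call. The guide is $Sg$ rounded up to powers of two, where $g$ is the given guide. The profiles $Sg$ for all layers are computed backwards in time $\tilde O(M)$.

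**(iv) Correctness.** A multiplication at most doubles the number of non-zero entries of $C$, and a thinning multiplies it by at most $3/4$. There are therefore $O(L)$ thinnings in total.

Each thinning preserves the row and column sums of $\mathrm{diag}(d)CS$. Hence $CS$ stays substochastic and $d$ stays excessive for it. By Lemma 1 and Theorem 1, each thinning changes $x'$ by a factor $e^{\pm O(\gamma L)}$.

Choose $\gamma$ as a small constant multiple of $\eta/L^2$. By induction, $x'$ stays within a factor $e^\eta$ of $x$. Every guide used is then valid, because $8\cdot2\cdot e^\eta\le20$. The total failure probability is at most $\eta$.

**(v) Cost.** The non-zero entries of the $S_i$ are at least $\tau$, and a thinning changes surviving entries by bounded factors. We may thus use $B=\tilde O(1)$ throughout. The matrix $C$ always has $\tilde O(M/\eta^2)$ non-zero entries, which gives the time bound. At the end, $C$ is an $n\times n$ matrix with $\tilde O(n/\eta^2)$ non-zero entries. We return $\tilde A=C$. ∎

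## D Proof of Theorem 4

For $0<\theta\le1$ let $x^\theta=\mathrm{sol}(\theta A,1,c)$. Explicitly,
$$x^\theta_t=\sum_{i\le t}\theta^iA^ic_{t-i},$$
so all values lie in $[p,N/p]$.

**(i) The stages.** Put $\Lambda=2+\ln(N/p^2)$, $\theta_0=e^{-\Lambda}$ and $\theta_{i+1}=\theta_i^{1-1/\Lambda}$. Then $c\le x^{\theta_0}\le2c$. Hölder's inequality gives, coordinatewise,
$$x^{\theta_i}\le x^{\theta_{i+1}}\le(x^{\theta_i})^{1-1/\Lambda}(x^1)^{1/\Lambda}\le e\,x^{\theta_i}.$$

Stop at the first $i$ with $\theta_i^N\ge e^{-\varepsilon/2}$. At that point $x^{\theta_i}$ is within a factor $e^{\varepsilon/2}$ of $x^1$. There are $O(L^2)$ stages, and $1-\theta_i=\Omega(\varepsilon/N)$ in all of them.

Stage $i$ will compute profiles within a factor $e^{\varepsilon/2}$ of $x^{\theta_i}$. Its guide $g$ is the output of the previous stage, or $c$ if $i=0$, rounded up to powers of two. Since $2e^{1+\varepsilon}\le8$, this is an 8-guide for every sequence within a factor $e^{\varepsilon/2}$ of $x^{\theta_i}$. Fix a stage and write $\theta=\theta_i$.

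**(ii) An excessive vector.** Make $A$ stochastic by adding an absorbing state. Restart with probability $1-\theta$, uniformly on the $n$ original states. On these states the PageRank vector is $\frac{1-\theta}n\mathbf 1^\top(I-\theta A)^{-1}$. By (F1), we find in time $\tilde O(m)$ a vector $d$ with
$$\tfrac12\mathbf 1^\top\le d^\top(I-\theta A)\le\tfrac32\mathbf 1^\top.$$
This condition can be checked, so $O(L)$ attempts make the failure probability negligible. It implies $d\ge1/2$ and $\|d\|_1\le2n/(1-\theta)$. Hence $d$ is moderate and excessive for $\theta A$.

**(iii) Doubling the lag.** Let $\eta$ be a small constant multiple of $\varepsilon/L^3$. Put $A_0=\theta A$, and obtain $c^0$ by rounding $c$ up to powers of $e^\eta$. Substituting the recursion into itself gives
$$\mathrm{sol}(A_j,2^j,c^j)=\mathrm{sol}(A_j^2,2^{j+1},\bar c),\qquad\text{where }\bar c_t=c^j_t+A_jc^j_{t-2^j}.$$
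The source $\bar c$ again consists of profiles. Round it up to powers of $e^\eta$ to obtain $c^{j+1}$. Then replace $A_j^2$ by the matrix $A_{j+1}$ from Theorem 3, using $d$ and $g$.

Each of these two operations changes the solution by a factor of at most $e^\eta$. During $J=\lceil\log_2N\rceil$ doublings, the total factor is at most $e^{(2J+1)\eta}\le e^{\varepsilon/2}$, so $g$ remains an 8-guide. At the end the lag is at least $N$, and the solution is $c^J$. This is the output of the stage.

**(iv) Cost and success probability.** All sources lie between $p$ and $2N/p$, so each rounded profile has size $O(L/\eta)$. Each $A_j$ has $\tilde O(m/\eta^2)$ non-zero entries. Forming $\bar c$ by merging jump lists therefore costs $\tilde O(m/\eta^3)$, and Theorem 3 costs $\tilde O(m/\eta^4)$.

There are $O(L^3)$ calls to Theorem 3 in all, so a complete run succeeds with probability at least $3/4$. We abort runs that exceed the time bound, and take the pointwise median of $O(\log(1/\zeta))$ independent runs. The median of profiles is a profile. It is accurate everywhere whenever a majority of the runs succeeds. ∎

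## E Proof of Theorem 5

First let $N=2^J$. Put $\theta=e^{-\varepsilon/(10N)}$ and $A_0=\theta P$, and compute $d$ as in Appendix D(ii). Use lag 1 and the source $c_0=\mathbf 1+f$, with $c_t=0$ for $t>0$. The solution is $A_0^t(\mathbf 1+f)$, and for $t\le N$ it lies in $[e^{-\varepsilon/10},2]$.

The solution for $A_j^2$ at the times $0,\dots,2^{J-j-1}$ is the solution for $A_j$ at the even times $0,\dots,2^{J-j}$. Replace $A_j^2$ by $A_{j+1}$ using Theorem 3, with $\eta=\varepsilon/(10(J+1))$. All solutions stay in $[1/2,3]$, so the constant 1 is an 8-guide.

After $J$ steps, $A_J(\mathbf 1+f)$ is within a factor $e^{\varepsilon/5}$ of $\mathbf 1+P^Nf$. Subtracting $\mathbf 1$ gives additive error at most $\varepsilon$. Medians of independent runs reduce the failure probability to $\zeta$.

For general $N$, apply this procedure once for each non-zero binary digit of $N$. Divide $\varepsilon$ and $\zeta$ by the number of digits, and truncate intermediate vectors to $[0,1]$. The errors add up, because stochastic matrices do not increase the maximum norm.

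For a CTMC, take $P=I+bQ/N$ with $N\ge\lambda b$. Then $\|P-e^{bQ/N}\|_\infty\le2(\lambda b/N)^2$, and hence $\|P^N-e^{bQ}\|_\infty\le2(\lambda b)^2/N$. A value $N=O((1+\lambda b)^2/\varepsilon)$ makes this at most $\varepsilon/2$. ∎

## F Proof of Theorem 6

**(i) Bounding the number of decisions.** By Markov's inequality, more than $\lceil2D\rceil$ visits to decision states occur during $[0,b]$ with probability at most $1/2$. The same bound holds conditionally after any history, because the continuation of a policy is a policy and no more than $b$ time remains. With
$$J=\lceil2D\rceil\cdot\lceil\log_2(4/\zeta)\rceil,$$
more than $J$ visits therefore have probability at most $\zeta/4$.

Build an MA from copies $0,\dots,J$ of the given one. In copy $j\ge1$, the transitions of decision states lead to copy $j-1$. In copy 0, decision states are absorbing. All other transitions stay in their copy.

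A run started in copy $J$ behaves like a run of the original MA until its $(J+1)$-st visit to a decision state. The copy number is determined by the history, so the policies of the two models correspond up to that visit. Let $U$ be the optimal value in the new MA. On copy $J$ we then have $|U-V|\le\zeta/4$ for all $t\le b$.

**(ii) Digitisation.** Define the *rank* of a state as the largest number of consecutive probabilistic transitions starting there. It is at most $n$, also in the new MA.

By (1) and induction on the rank, $U(s,\cdot)$ is continuous. At Markovian states it therefore satisfies
$$U'(s,t)=\sum_{s'}\mathbf R(s,s')\big(U(s',t)-U(s,t)\big).$$
It follows that $U(s,\cdot)$ is $\lambda$-Lipschitz for all $s$, and that $U'(s,\cdot)$ is $2\lambda^2$-Lipschitz for Markovian $s$.

For $\lambda\delta\le1$, define the monotone operator
$$(Tv)(s)=\begin{cases}1&s\in G,\\v(s)+\delta\sum_{s'}\mathbf R(s,s')(v(s')-v(s))&s\notin G\text{ Markovian},\\\mathrm{opt}_\alpha\sum_{s'}\mu^s_\alpha(s')v(s')&s\notin G\text{ probabilistic}.\end{cases}$$
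Note that probabilistic transitions also take one step. Put $w_k=T^kU(\cdot,0)$. We claim that
$$|w_k(s)-U(s,k\delta)|\le k(n+1)\lambda^2\delta^2+\mathrm{rank}(s)\,\lambda\delta.\tag{13}$$

This follows by induction on $k$. At a Markovian state, the Taylor remainder is at most $\lambda^2\delta^2$, and the rank terms of the successors contribute at most $\lambda\delta\cdot n\lambda\delta$. At a probabilistic state, the time shift costs at most $\lambda\delta$, and all successors have smaller rank.

Let $v_k=T^{k+1}0$. Induction on the rank gives $T^{n+1}0\ge U(\cdot,0)\ge0$. By monotonicity,
$$w_k\le v_{k+n}\le w_{k+n+1}.$$
For $t\le b$ and $k=\lfloor t/\delta\rfloor$, inequality (13) and the Lipschitz bound now give
$$|v_{k+n}(s)-U(s,t)|=O\big(n^2\lambda\delta(1+\lambda b)\big).$$
Choose $\lambda\delta$ as a small constant multiple of $\zeta/(n^2(1+\lambda b))$, so that this error is at most $\zeta/4$. The horizon $N=\lfloor b/\delta\rfloor+n+1$ is then $e^{O(L)}$.

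**(iii) One linear recursion per copy.** Let $v^j$ be the restriction of $(v_k)_{k<N}$ to copy $j$. Let $A$ have zero rows at goal and decision states, and the linear rows of $T$ at all other states. This matrix is substochastic, has $O(m)$ non-zero entries, and is the same for all copies. We have $v^j=\mathrm{sol}(A,1,c^j)$, where
$$c^j_k(s)=\begin{cases}1&s\in G,\\\mathrm{opt}_\alpha\sum_{s'}\mu^s_\alpha(s')\,v^{j-1}_{k-1}(s')&s\text{ a decision state and }j\ge1,\\0&\text{otherwise}.\end{cases}$$

Put $\eta=\varepsilon/(2(J+1))$ and $p=\zeta/(10(J+1)N)$. For $j=0,\dots,J$, evaluate this formula with the computed $\hat v^{j-1}$ in place of $v^{j-1}$, and add $p$ to every entry. The result consists of profiles with values in $[p,2]$ and total size $\tilde O(m/\eta)$. Apply Theorem 4 with accuracy $\eta$ and failure probability $\zeta/(J+1)$. Truncate its output at 1 to obtain $\hat v^j$.

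**(iv) Error and cost.** Since the rows of decision states are zero, adding a constant $a\ge0$ to the source at these states raises the solution by at most $a$. Adding $p$ at all states raises it by at most $Np$. The operation $\mathrm{opt}$ is monotone and commutes with positive scaling and with adding constants. Induction on $j$ therefore gives
$$e^{-(j+1)\eta}\,v^j\le\hat v^j\le e^{(j+1)\eta}\big(v^j+(j+1)Np\big).$$
In particular, $|\hat v^J-v^J|\le\varepsilon v^J+\zeta/5$.

Return $\hat V(s,t)=\hat v^J_{\lfloor t/\delta\rfloor+n}(s)$. By (i) and (ii), the corresponding entry of $v^J$ is within $\zeta/2$ of $V(s,t)$. Hence
$$|\hat V(s,t)-V(s,t)|\le\varepsilon\big(V(s,t)+\zeta/2\big)+\zeta/5+\zeta/2\le\varepsilon V(s,t)+\zeta.$$
There are $J+1=\tilde O(D)$ calls to Theorem 4, each of cost $\tilde O(m/\eta^4)=\tilde O(mD^4/\varepsilon^4)$. With probability at least $1-\zeta$, all of them succeed. ∎
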